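\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sh}{\mathcal{S}_\gamma}
\newcommand{\Shb}{\overline{\mathcal{S}}_\gamma}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A metric for surfaces of every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hass and Koehl obtained a metric on Riemannian spheres by minimizing a distortion energy over conformal maps. We extend their metric to every compact surface and prove that the distance is always realized by a smooth diffeomorphism. In positive genus, earlier work produced only quasiconformal optimal maps. For closed oriented surfaces the metric is geodesic, its completion contains all polyhedral surfaces, and the optimal map is generically unique. We also prove that no integral of pointwise stretching, minimized over all diffeomorphisms, defines a metric.
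\end{abstract}

\maketitle

\section{Introduction}

Many of the surfaces that are compared in anatomy and computer graphics have handles or boundary. A useful comparison of two such surfaces returns a distance and a correspondence. The distance should be a metric on isometry classes. The correspondence should realize the distance, and should be regular enough to carry curves, textures and tensors from one surface to the other.

Hass and Koehl \cite{HK} achieved this for spheres. To a conformal diffeomorphism $f:F_1\to F_2$ with dilation $\lambda_f$ they assign the symmetric distortion energy
\[
E_{sd}(f)=\|\lambda_f-1\|_{L^2(F_1)}+\|\lambda_{f^{-1}}-1\|_{L^2(F_2)}.
\]
They prove that $E_{sd}$ has a minimizer and that the minimum $d_{sd}(F_1,F_2)$ is a metric. In positive genus there is usually no conformal map between two surfaces. Harmonic maps exist, but they are not closed under composition, and composition is the source of the triangle inequality.

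We use maps that are assembled from infinitesimal harmonic steps. A path in Teichm\"uller space determines such a map by parallel transport. We charge the map for its area distortion and for the length of the path, and we minimize over all paths. This defines a distance $d$. For closed oriented surfaces of any genus we prove the following.
\begin{enumerate}\itemsep 2pt
\item The distance is realized by a $C^\infty$ diffeomorphism, and minimizing sequences subconverge in $C^\infty$. A smooth minimizer also exists in each isotopy class (Theorem~\ref{exist}).
\item The function $d$ is a geodesic metric, and it equals $d_{sd}$ in genus zero (Theorem~\ref{metric}).
\item The completion consists of Riemann surfaces with an integrable area density. Distances in the completion are still realized by maps that are smooth in conformal charts (Theorems~\ref{exist} and~\ref{metric}).
\item For a generic pair of surfaces the optimal map is unique (Theorem~\ref{unique}).
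\item Distances converge, and optimal maps subconverge, when the surfaces are approximated by meshes (Corollary~\ref{meshes}).
\item On surfaces of constant curvature and equal area, $d$ is the Teichm\"uller distance on moduli space (Proposition~\ref{constant}).
\end{enumerate}
Existence and the metric property extend to all other compact surfaces (Theorem~\ref{double}). Items (3)--(5) go beyond \cite{HK} already for spheres. In particular, the existence proof there uses two-sided bounds on conformal factors, which fail at the vertices of a mesh.

One would prefer to minimize a pointwise stretching energy over all diffeomorphisms, with no reference to Teichm\"uller space. Theorem~\ref{nogo} shows that this never gives a metric, in any genus. We also answer a question left open in \cite{HK}: the $L^p$ distortion energies defined there do not give metrics (Proposition~\ref{Lp}).

\subsection{Prior work}

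The closest result is due to Luo \cite{Luo}. For closed orientable surfaces of positive genus he minimizes the sum of an area distortion and $\frac12\log K(f)$, where $K(f)$ is the maximal dilatation. He proves that this gives a metric on marked surfaces, realized by a quasiconformal homeomorphism. We use the same area term, which is a Hellinger distance (see \cite{KLMP}). Our conformal term is different, and it is what makes the minimizers smooth. Section~\ref{computations} gives polyhedral surfaces for which the only minimizer of Luo's energy is not a $C^1$ diffeomorphism. A different comparison of conformal densities, based on optimal transport, is due to Lipman and Daubechies \cite{LD}.

The parallel transport that we use is classical. Its preservation of hyperbolic area goes back to Ahlfors \cite{Ahlfors}, and we follow the Riemannian description of Fischer and Tromba \cite{Tromba}. The resulting horizontal curves of metrics were studied by Rupflin and Topping \cite{RT}. Combining length in a base with a fiber distance measured after transport is the idea behind the Sasaki metric. Some dependence on the path is to be expected. A choice of one diffeomorphism in each isotopy class, compatible with composition, would lift the mapping class group to the diffeomorphism group, and Morita \cite{Morita} showed that this is impossible in large genus.

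Mio \cite{Mio} recently proved that the Ebin distance modulo diffeomorphisms detects only volume. Theorem~\ref{nogo} extends this degeneracy, for surfaces, to all pointwise energies. Its proof follows his matching of discs and adapts a small-support estimate of Clarke \cite{Clarke}.

\section{Aligning surfaces}\label{align}

Except in Section~\ref{boundary}, surfaces are closed, connected and oriented, of a fixed genus $\gamma\ge0$, and maps preserve orientation. Conformal maps are understood to be bijective.

A Riemannian metric on a surface amounts to a conformal structure together with a smooth positive area measure. We allow rougher measures from the start.

\medskip\noindent{\bf Definition.} A \emph{shape} is a pair $F=(X,m)$, where $X$ is a Riemann surface of genus $\gamma$ and $m$ is a finite measure that is absolutely continuous in charts. Two shapes are identified if a conformal map carries one measure to the other. The set of shapes is $\Shb$. The subset $\Sh$ of shapes with smooth positive density is the set of Riemannian surfaces up to isometry.
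\medskip

Give $X$ a compatible metric $h$ of constant curvature and area one. It is unique if $\gamma\ge1$, and on a sphere we pick one. Write $m=\rho^2\,dA_h$ with $0\le\rho\in L^2(X)=L^2(dA_h)$, so that the area of $F$ is $A=\|\rho\|^2$. We also write $F=(X,\rho)$.

A quasiconformal homeomorphism $f:X_1\to X_2$, with Jacobian $J_f$ relative to $h_1$ and $h_2$, induces a unitary operator
\[
U_f:L^2(X_2)\to L^2(X_1),\qquad U_fu=\sqrt{J_f}\;u\circ f,
\]
and $U_{f'\circ f}=U_fU_{f'}$. The \emph{area distortion} of $f:F_1\to F_2$ is
\[
H(f)=\|\rho_1-U_f\rho_2\|.
\]
It does not depend on the choice of $h_1,h_2$. Unitarity gives
\begin{equation}\label{Hprop}
H(f^{-1})=H(f),\qquad H(f'\circ f)\le H(f)+H(f').
\end{equation}
For a conformal map of Riemannian surfaces $H(f)=\|\lambda_f-1\|_{L^2(F_1)}$. Hence the two terms of $E_{sd}$ are equal, and
\begin{equation}\label{EsdH}
E_{sd}(f)=2H(f).
\end{equation}
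If $f_n\to f$ uniformly and $\sqrt{J_{f_n}}\to\sqrt{J_f}$ in $L^2$, then
\begin{equation}\label{strong}
U_{f_n}u\to U_fu\quad\text{for every }u\in L^2(X_2).
\end{equation}
This is clear for continuous $u$, and follows for all $u$ by density and unitarity.

We now describe the maps that will compete. Fix a smooth surface $S$ of genus $\gamma$, and let $\T$ be its Teichm\"uller space with the Teichm\"uller distance $d_T$. We use the following standard facts \cite{EE,Hubbard,Tromba}.
\begin{itemize}\itemsep 2pt
\item $\T$ is a point if $\gamma=0$, and otherwise is diffeomorphic to a Euclidean space. The distance $d_T$ is uniquely geodesic and locally bi-Lipschitz to the Euclidean one, and its closed balls are compact. Mapping classes act by smooth isometries.
\item There is a smooth family $h_x$, $x\in\T$, of metrics on $S$ of constant curvature and area one, with $X_x=(S,h_x)$ representing $x$. For $\gamma=1$ we take the translation invariant metrics on $\RR^2/\ZZ^2$.
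\item If $\gamma\ge2$ and a diffeomorphism $e$ of $S$ induces $\varphi:\T\to\T$, then for each $z\in\T$ there is a unique isometry $e_z:X_z\to X_{\varphi(z)}$ isotopic to $e$. It depends smoothly on $z$.
\item If $\gamma\ge2$ and $v\in T_x\T$, there is a unique decomposition
\begin{equation}\label{split}
\partial_vh=q_v+\mathcal L_{V_v}h_x,
\end{equation}
where $V_v$ is a vector field and $q_v$ is the real part of a holomorphic quadratic differential on $X_x$. The field $V_v$ is linear in $v$ and smooth in all variables, since it solves the invertible elliptic equation $\operatorname{div}\mathcal L_Vh_x=\operatorname{div}\partial_vh$.
\end{itemize}
For $\gamma\le1$ we set $V_v=0$.

A \emph{path} is a Lipschitz map $c:[0,1]\to\T$, and $\ell(c)$ is its $d_T$-length. Let $\phi_t$ be the flow of the time-dependent field $-V_{\dot c(t)}$, with $\phi_0=\id$. This field is bounded and measurable in $t$ with values in each $C^r$, so every $\phi_t$ is a $C^\infty$ diffeomorphism. The \emph{transport} along $c$ is
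\[
P_c=\phi_1:X_{c(0)}\to X_{c(1)}.
\]
It is unchanged by reparametrization. Concatenation and reversal of paths correspond to composition and inversion of transports.

For $\gamma\ge2$, equation \eqref{split} gives $\frac{d}{dt}\phi_t^*h_{c(t)}=\phi_t^*q_{\dot c(t)}$ for almost every $t$. A curve of metrics is called \emph{horizontal} if its velocity is the real part of a holomorphic quadratic differential. By uniqueness in \eqref{split}, $\phi_t$ is the only Lipschitz isotopy from the identity that makes $\phi_t^*h_{c(t)}$ horizontal. The identity map $(S,h_x)\to(S,h_x+tq_v)$ has holomorphic Hopf differential, and so is harmonic for small $t$. This is the sense in which transport consists of infinitesimal harmonic steps.

\begin{lemma}\label{transport}
Transport has the following properties.
\begin{enumerate}
\item[(a)] $P_c$ carries the area form of $h_{c(0)}$ to that of $h_{c(1)}$.
\item[(b)] If $e:X_x\to X_y$ is conformal, there is an isometry $\varphi$ of $\T$ with $\varphi(x)=y$ such that $P_{\varphi\circ c}\,e\,P_c^{-1}$ is conformal for every path $c$ starting at $x$.
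\item[(c)] If $c_n\to c$ uniformly, with bounded Lipschitz constants, then $P_{c_n}\to P_c$ in $C^\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\gamma\le1$ every transport is the identity of $S$, and all the $h_x$ have the same area form. Only (b) for $\gamma=1$ needs comment. There $e$ is affine, and we let $\varphi$ be induced by its linear part. Now assume $\gamma\ge2$.

Part (a) holds because $q_v$ is trace-free.

For (b), let $\varphi$ and $e_z$ be induced by $e$, so that $e_x=e$. The isotopy $\psi_t=e_{c(t)}\phi_te^{-1}$ starts at the identity, and
\[
\psi_t^*h_{\varphi(c(t))}=(e^{-1})^*\phi_t^*h_{c(t)}
\]
is horizontal. Therefore $\psi_1=P_{\varphi\circ c}$, that is, $P_{\varphi\circ c}\,e\,P_c^{-1}=e_{c(1)}$.

For (c), use global coordinates on $\T$ to write $V_{\dot c}=\sum_i\dot c^{\,i}\,V_i(c,\cdot)$ with $V_i$ smooth. The paths lie in a compact set. The functions $\dot c_n^{\,i}$ are bounded in $L^\infty$ and converge weak-$*$ to $\dot c^{\,i}$. By Gronwall's inequality the flows $\phi^n_t$ are uniformly bounded, and uniformly Lipschitz in $t$, in every $C^r$. So any subsequence has a further subsequence converging in $C^\infty$, uniformly in $t$. After embedding $S$ in a Euclidean space we have
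\[
\phi^n_t(z)=z-\sum_i\int_0^t\dot c_n^{\,i}(s)\,V_i\bigl(c_n(s),\phi^n_s(z)\bigr)\,ds .
\]
The first factor of the integrand converges weak-$*$ and the second converges uniformly. The limit therefore solves the equation for $c$, whose solution is unique.
\end{proof}

\noindent{\bf Definition.} A diffeomorphism $f:X_1\to X_2$ is \emph{admissible} if
\[
f=b\circ P_c\circ a
\]
for a path $c$ and conformal maps $a:X_1\to X_{c(0)}$ and $b:X_{c(1)}\to X_2$. Let $\tau(f)$ be the infimum of $\ell(c)$ over all such factorizations. The \emph{distortion energy} of an admissible map $f:F_1\to F_2$ and the \emph{distance} between the two shapes are
\[
E(f)=\sqrt{4H(f)^2+\tau(f)^2},\qquad d(F_1,F_2)=\inf_fE(f).
\]
A map attaining the infimum is \emph{optimal}.
\medskip

In genus zero the admissible maps are the conformal maps, and in genus one they are the affine maps. Every isotopy class contains an admissible map: use the class to mark $X_2$, and join the two resulting points of $\T$ by a path. Expanding $H(f)^2$ gives
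\begin{equation}\label{expand}
E(f)^2=4(A_1+A_2)-8\langle\rho_1,U_f\rho_2\rangle+\tau(f)^2 .
\end{equation}

\begin{lemma}\label{groupoid}
In a factorization $f=bP_ca$, the map $a$ can be replaced by any conformal map $a':X_1\to X_y$ without changing the length of the path. Inverses and compositions of admissible maps are admissible, and
\[
E(f^{-1})=E(f),\qquad E(f'\circ f)\le E(f)+E(f').
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{transport}(b) to $e=a'a^{-1}$. Then $e'=P_{\varphi\circ c}\,e\,P_c^{-1}$ is conformal, and $f=(be'^{-1})P_{\varphi\circ c}\,a'$. This proves the first statement.

If $f=bP_ca$, we can thus factor $f'$ as $b'P_{c'}b^{-1}$. Then $f'f=b'P_{c'}P_ca$, which shows that $\tau(f'f)\le\tau(f)+\tau(f')$. Reversing paths shows that $\tau(f^{-1})=\tau(f)$. The claims about $E$ follow from \eqref{Hprop} and the triangle inequality in $\RR^2$.
\end{proof}

The next two lemmas prevent a minimizing sequence from degenerating.

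\begin{lemma}\label{compact}
Let $\gamma\ge1$, and let $f_n:X_1\to X_2$ be admissible with $\tau(f_n)\to L<\infty$. Then a subsequence converges in $C^\infty$ to a map $bP_ca$ with $\ell(c)\le L$. In particular, $\tau$ is lower semicontinuous, its sublevel sets are compact, and the infimum defining it is attained.
\end{lemma}
\begin{proof}
By Lemma~\ref{groupoid} we can write $f_n=b_nP_{c_n}a$ with $a$ fixed, $c_n$ of constant speed, and $\ell(c_n)\to L$. The paths share their initial point and lie in a compact ball. A subsequence converges uniformly to a path $c$ with $\ell(c)\le L$, and $P_{c_n}\to P_c$ by Lemma~\ref{transport}(c).

Since $\gamma\ge1$, each $b_n$ is an isometry from $h_{c_n(1)}$ to $h_2$, and $h_{c_n(1)}\to h_{c(1)}$ smoothly. Pass to a subsequence for which the differentials of $b_n$ converge at one point. Isometries commute with exponential maps, so $b_n$ converges smoothly to an isometry $b:X_{c(1)}\to X_2$. The last assertion of the lemma follows by taking $f_n$ constant.
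\end{proof}

\begin{lemma}\label{mobius}
Let $\gamma=0$. If a sequence of conformal maps $f_n:X_1\to X_2$ has no convergent subsequence, then $\langle\rho_1,U_{f_n}\rho_2\rangle\to0$.
\end{lemma}
\begin{proof}
It suffices to prove this along a subsequence. Identify both surfaces with the round sphere. Then $f_n$ is a dilation $z\mapsto t_nz$ with $t_n\to\infty$, preceded and followed by rotations, and we may assume that the rotations converge. So there are points $z_1,z_2$ such that, for any neighborhoods $B_1,B_2$ of them, $f_n(X_1\setminus B_1)\subset B_2$ for large $n$. Splitting the integral over $B_1$ and its complement gives
\[
\langle\rho_1,U_{f_n}\rho_2\rangle\le\sqrt{m_1(B_1)A_2}+\sqrt{A_1m_2(B_2)}.
\]
The right side is arbitrarily small, because the measures have no atoms.
\end{proof}

\begin{theorem}\label{exist}
For all $F_1,F_2\in\Shb$ there is a $C^\infty$ diffeomorphism $f$ with $E(f)=d(F_1,F_2)$. The infimum of $E$ in each isotopy class is also attained.

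Unless $\gamma=0$ and $A_1A_2=0$, there is $\eta>0$ such that the set $\{f:E(f)\le d(F_1,F_2)+\eta\}$ is compact in $C^\infty$. Every minimizing sequence then has a subsequence converging smoothly to an optimal map.
\end{theorem}
\begin{proof}
By \eqref{strong}, $H$ is continuous in the $C^\infty$ topology. If $\gamma\ge1$, Lemma~\ref{compact} shows that $E$ is lower semicontinuous with compact sublevel sets. Isotopy classes are closed, so all the assertions follow.

If $\gamma=0$, there is one isotopy class and $\tau=0$. By \eqref{expand} we must maximize $\langle\rho_1,U_f\rho_2\rangle$. If $A_1A_2=0$, every conformal map does so. Otherwise the average of this inner product over all rotations is $\int\rho_1\int\rho_2>0$, so its supremum $M$ is positive. By Lemma~\ref{mobius}, the set on which it is at least $M/2$ is compact. For small $\eta$ the sublevel set in the statement is a closed subset of this one.
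\end{proof}

\subsection{A metric on shape space}

\begin{theorem}\label{metric}
The function $d$ is a complete geodesic metric on $\Shb$. The subspace $\Sh$ is dense, and any two of its points are joined by a geodesic lying in $\Sh$. On $\mathcal S_0$ we have $d=d_{sd}$, with the same optimal maps.
\end{theorem}
\begin{proof}
Symmetry and the triangle inequality follow from Lemma~\ref{groupoid}. If $d(F_1,F_2)=0$, an optimal map has $H(f)=\tau(f)=0$. The infimum defining $\tau$ is attained, so $f$ comes from a constant path and is conformal. Since $H(f)=0$, it carries $m_1$ to $m_2$. Thus $d$ is a metric. The statement about genus zero is \eqref{EsdH}. Density follows from $d((X,\rho),(X,\rho'))\le2\|\rho-\rho'\|$.

To construct a geodesic, let $f=bP_ca$ be optimal, where $c$ has constant speed and $\ell(c)=\tau(f)$. Put $\pi_t=P_{c|[0,t]}\,a$, and define $F^t=(X_{c(t)},\rho^t)$ by
\[
U_{\pi_t}\rho^t=(1-t)\rho_1+t\,U_f\rho_2 .
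\]
Then $F^0=F_1$ and $F^1=F_2$, and $F^t\in\Sh$ if both endpoints are in $\Sh$. The map $\pi_t\pi_s^{-1}:F^s\to F^t$ has area distortion $|t-s|H(f)$, and it comes from a path of length $|t-s|\tau(f)$. So $d(F^s,F^t)\le|t-s|\,d(F_1,F_2)$, and the triangle inequality forces equality.

For completeness it suffices to find a limit when $\sum_nd(F_n,F_{n+1})<\infty$. Let $f_n:F_n\to F_{n+1}$ be optimal. By Lemma~\ref{groupoid} we can inductively represent $F_n$ as $(X_{x_n},\rho_n)$ so that $f_n=P_{c_n}$, where $c_n$ runs from $x_n$ to $x_{n+1}$ and has length $\tau(f_n)$. The $c_n$ concatenate to a curve of finite length. Adding its limit point and reparametrizing gives a path $c$. Put $\pi_n=f_{n-1}\cdots f_1$. Since
\[
\|U_{\pi_{n+1}}\rho_{n+1}-U_{\pi_n}\rho_n\|=H(f_n)
\]
is summable, $U_{\pi_n}\rho_n$ converges in $L^2$ to some $u\ge0$. Define $F=(X_{c(1)},\rho)$ by $U_{P_c}\rho=u$. The map $P_c\pi_n^{-1}:F_n\to F$ is transport along a tail of $c$, and its area distortion is $\|U_{\pi_n}\rho_n-u\|$. Its energy tends to zero, so $F_n\to F$.
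\end{proof}

\subsection{Uniqueness of the optimal map}

A symmetry of either surface produces several optimal maps, so uniqueness can only hold generically. Let $C^\infty_+(X)$ be the space of smooth positive functions with the $C^\infty$ topology. We first show that symmetries can be destroyed.

\begin{lemma}\label{asym}
Let $\mathcal G$ be a $C^\infty$-compact set of diffeomorphisms of $X$, and let $\epsilon>0$. For a dense set of $\rho\in C^\infty_+(X)$, every $\psi\in\mathcal G$ with $U_\psi\rho=\rho$ moves all points by less than $\epsilon$.
\end{lemma}
\begin{proof}
Write $\|u\|_{r,B}$ for the $C^r$ norm on $B$, and $\|u\|_r$ if $B=X$. By compactness the maps $\psi\in\mathcal G$ have a common Lipschitz constant $\Lambda$, and there are constants $C_r$ with
\[
\|U_\psi u\|_{r,B}\le C_r\|u\|_{r,\psi(B)}.
\]
Take $\delta<\epsilon/(2\Lambda+2)$. Choose disjoint open balls $B_1,\dots,B_N$ of diameter at most $\delta$ such that every point is within $\delta$ of one of them.

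Fix $\rho_0\in C^\infty_+(X)$, an integer $r$, and $0<\eta<1$. A bump of width $s$ and height $s^{r+j-1/2}$ tends to zero in $C^{r+j-1}$ and to infinity in $C^{r+j}$ as $s\to0$. So we can successively choose smooth $\beta_j\ge0$, supported in $B_j$, with
\[
\|\beta_j\|_{r+j-1}<\eta,\qquad \|\beta_j\|_{r+j}>C_{r+j}M_j+\|\rho_0\|_{r+j},
\]
where $M_j=\|\rho_0\|_{r+j}+1+\sum_{i<j}\|\beta_i\|_{r+j}$. Let $\rho=\rho_0+\sum_j\beta_j$. The supports are disjoint, so $\|\rho-\rho_0\|_r<\eta$ and
\[
\|\rho\|_{r+j,X\setminus B_j}\le M_j,\qquad \|\rho\|_{r+j,B_j}>C_{r+j}M_j .
\]
If $\psi\in\mathcal G$ and $U_\psi\rho=\rho$, these inequalities force $\psi(B_j)$ to meet $B_j$ for every $j$. Hence $\psi$ moves each point by at most $(2\Lambda+2)\delta<\epsilon$.
\end{proof}

\begin{theorem}\label{unique}
Fix Riemann surfaces $X_1,X_2$ of genus $\gamma$. The pairs $(\rho_1,\rho_2)$ that have exactly one optimal map form a dense $G_\delta$ in $C^\infty_+(X_1)\times C^\infty_+(X_2)$.
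\end{theorem}
\begin{proof}
Let $\mathcal O_\epsilon$ be the set of pairs for which any two optimal maps are at uniform distance less than $\epsilon$. By Baire's theorem it suffices to show that each $\mathcal O_\epsilon$ is open and dense.

Changing the pair to $(\rho_1',\rho_2')$ changes $E(f)$ by at most $2\|\rho_1-\rho_1'\|+2\|\rho_2-\rho_2'\|$, uniformly in $f$. So optimal maps for a convergent sequence of pairs form a minimizing sequence for the limit pair. By Theorem~\ref{exist}, the complement of $\mathcal O_\epsilon$ is closed.

Now fix $(\rho_1,\rho_2)$. The same estimate and Theorem~\ref{exist} give a compact set $\mathcal K$ containing the optimal maps of all nearby pairs. Apply Lemma~\ref{asym} to $\mathcal G=\{f'f^{-1}:f,f'\in\mathcal K\}$ and $\epsilon/2$, obtaining $\rho_2'$ as close to $\rho_2$ as we wish. Let $f$ be optimal for $(\rho_1,\rho_2')$. As is usual in nearest point problems, we move toward the minimizer, setting
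\[
\rho_1'=\rho_1+t\,U_f\rho_2'
\]
with $t>0$ small. By \eqref{expand}, an optimal map $f'$ for $(\rho_1',\rho_2')$ maximizes
\[
\bigl[\,8\langle\rho_1,U_{f'}\rho_2'\rangle-\tau(f')^2\,\bigr]+8t\,\langle U_f\rho_2',U_{f'}\rho_2'\rangle .
\]
The map $f$ maximizes both summands, so $f'$ must also maximize both. Equality in the Cauchy--Schwarz inequality gives $U_{f'}\rho_2'=U_f\rho_2'$. Hence $\psi=f'f^{-1}\in\mathcal G$ satisfies $U_\psi\rho_2'=\rho_2'$, and $f'$ is within $\epsilon/2$ of $f$. Thus $(\rho_1',\rho_2')\in\mathcal O_\epsilon$.
\end{proof}

\subsection{Bordered and nonorientable surfaces}\label{boundary}

Let $\Sigma$ be a compact connected surface that has boundary or is nonorientable. A Riemannian surface $F$ diffeomorphic to $\Sigma$ is the quotient of its complex double, a closed Riemann surface $X$, by an anticonformal involution $\sigma$. Give $X$ the invariant measure that projects to the area measure of $F$. A diffeomorphism of doubles that intertwines the involutions is called \emph{equivariant}. It descends to a diffeomorphism that is smooth up to the boundary. Define $d(F_1,F_2)$ as the infimum of $E$ over equivariant admissible maps.

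\begin{theorem}\label{double}
The function $d$ is a metric on the isometry classes of Riemannian surfaces diffeomorphic to $\Sigma$, and each distance is realized by a smooth diffeomorphism.
\end{theorem}
\begin{proof}
Equivariance is preserved by composition, inversion and limits. Every map has $\langle\rho_1,U_f\rho_2\rangle>0$, since the densities are positive. So the proofs of existence and of the metric axioms apply unchanged, once we find one equivariant admissible map.

The disc and the projective plane each have a single conformal structure, so there we take a conformal map. An annulus, M\"obius band or Klein bottle is conformal to a Euclidean rectangle with the usual side identifications. Stretching one rectangle to the other gives an equivariant affine map of the doubles.

In the remaining cases the doubles have genus at least two. Lift a diffeomorphism $F_1\to F_2$ to an equivariant orientation preserving homeomorphism. Identify the doubles with $X_x$ and $X_y$ so that this lift is isotopic to the identity. Then $\sigma_1$ and $\sigma_2$ are isotopic. They induce an isometry of $\T$ that fixes $x$ and $y$, and therefore fixes the geodesic $c$ between them pointwise. The proof of Lemma~\ref{transport}(b) applies equally to the anticonformal map $\sigma_1$. It shows that $P_c\sigma_1P_c^{-1}$ is an isometry of $X_y$ isotopic to $\sigma_2$, and hence equal to $\sigma_2$. So $P_c$ is equivariant.
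\end{proof}

\subsection{Other energies}

Let $s_1,s_2$ be the singular values of $df$. A \emph{pointwise energy} has the form
\[
E_W(f)=\Bigl(\int_{F_1}W(s_1,s_2)\,dA\Bigr)^{1/p},
\]
where $p>0$, and $W\ge0$ is a Borel function that vanishes at $(1,1)$ and is continuous there. The extension of the elastic energy to nonconformal maps suggested in \cite{HK} corresponds to $W=\frac12\sum_i(s_i-1)^2$ and $p=2$.

\begin{theorem}\label{nogo}
Let $\delta(F_1,F_2)$ be the infimum over all diffeomorphisms of $E_W(f)$, or of $E_W(f)+E_W(f^{-1})$. If $\delta$ is symmetric and satisfies the triangle inequality on $\Sh$, then $\delta(F_1,F_2)=0$ whenever $F_1$ and $F_2$ have the same area. In particular, $\delta$ is never a metric.
\end{theorem}
\begin{proof}
For metrics $g,g'$ on $S$, define the function
\[
\theta(g,g')=\max_{v\ne0}\bigl|\log(|v|_{g'}/|v|_g)\bigr|,
\]
where $v$ ranges over the tangent plane at the given point. Testing with the identity map gives $\epsilon>0$ and a finite nondecreasing function $\omega$ on $[0,\epsilon]$, with $\omega(0)=\omega(0+)=0$, such that
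\begin{equation}\label{local}
\delta(g,g')^p\le\int_S\omega(\theta(g,g'))\,dA_g\qquad\text{whenever }\theta(g,g')\le\epsilon .
\end{equation}

We first show that if $g=g'$ outside a compact set $Z$, then
\begin{equation}\label{small}
\delta(g,g')\le C\bigl(A_g(Z)^{1/p}+A_{g'}(Z)^{1/p}\bigr),
\end{equation}
with $C$ depending only on $p$, $\epsilon$ and $\omega$. Let $O\supset Z$ be open. Choose smooth functions $\chi_j:S\to[0,1]$ supported in $O$, such that $\chi_j=1$ near $Z$ and on the support of $\chi_{j+1}$. Put $w_n=\exp(-2\epsilon\sum_{j\le n}\chi_j)$, with $w_0=1$. On the support of $\chi_{n+1}$ we have $w_n=e^{-2n\epsilon}$, so \eqref{local} gives
\[
\delta(w_ng,w_{n+1}g)^p\le\omega(\epsilon)\,e^{-2n\epsilon}A_g(O).
\]
Summing a geometric series, $\delta(g,w_ng)\le CA_g(O)^{1/p}$ for all $n$. The same holds for $g'$.

Divide the linear segment from $g$ to $g'$ into finitely many steps with $\theta\le\epsilon$, and multiply all the metrics by $w_n$. Each step changes the metric only on $Z$, where $w_n=e^{-2n\epsilon}$. By \eqref{local}, $\delta(w_ng,w_ng')\to0$. Letting $n\to\infty$ and then shrinking $O$ to $Z$ proves \eqref{small}.

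Now let $g$ and $g'$ both have area $A$, and let $0<\eta<\epsilon/2$. The open faces of a fine triangulation of $(S,g)$ have oriented charts that distort length by a factor of at most $e^\eta$. Take a fine square grid in these charts. In each square that lies inside its chart, place a translate of one smooth convex disc $D$ that nearly fills the square. This gives disjoint copies of $D$ of total Euclidean area at least $e^{-3\eta}A$. Do the same for $g'$ with the same $D$, and discard discs from the larger family until the numbers agree. Each family then covers area at least $e^{-5\eta}A$ of its surface.

By the disc theorem \cite[Ch.~8, Theorem~3.2]{Hirsch}, some diffeomorphism of $S$ matches the two families of parametrized discs. After pulling back $g'$ by it, we have $\theta(g,g')\le2\eta$ on the union $\Omega$ of the discs. Choose a cutoff $\chi:S\to[0,1]$ supported in the interior of $\Omega$, and equal to $1$ outside a compact set $Z$ whose area is at most $6\eta A$ in both metrics. Let $g''=\chi g'+(1-\chi)g$. Then $\theta(g,g'')\le2\eta$ everywhere, and $g''=g'$ outside $Z$. By \eqref{local} and \eqref{small},
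\[
\delta(g,g')\le\bigl(\omega(2\eta)A\bigr)^{1/p}+2C\bigl(6\eta e^{4\eta}A\bigr)^{1/p}.
\]
Letting $\eta\to0$ finishes the proof.
\end{proof}

Hass and Koehl also consider, for conformal maps of spheres and $1\le p<\infty$, the energy
\[
E_{sd_p}(f)=\|\log\lambda_f\|_{L^p(F_1)}+\|\log\lambda_{f^{-1}}\|_{L^p(F_2)}.
\]

\begin{proposition}\label{Lp}
For every $1\le p<\infty$, the function $d_p=\inf E_{sd_p}$ violates the triangle inequality.
\end{proposition}
\begin{proof}
Let $F_n$ be the round sphere of area $4^{-n}$. Rescaling gives $d_p(F_n,F_{n+1})\le2\cdot4^{-n/p}\log2$, which is summable. The triangle inequality would therefore make $d_p(F_0,F_n)$ bounded. But every conformal map $f:F_0\to F_n$ has $\int\lambda_f^2\,dA=4^{-n}$, so $\int\log\lambda_f\,dA\le-n\log2$ by Jensen's inequality. Hence $d_p(F_0,F_n)\ge n\log2$.
\end{proof}

\section{Meshed surfaces}

A surface glued from Euclidean triangles is a Riemann surface. Near a vertex of angle $2\pi(1+\alpha)$, where $\alpha>-1$, its area density in a suitable conformal chart is $|z|^{2\alpha}$. This is integrable, so the surface is a point of $\Shb$, and Theorems~\ref{exist} and~\ref{metric} apply to it.

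The natural map from a surface to an approximating mesh is not admissible. The next theorem shows that such maps nevertheless control $d$.

\begin{theorem}\label{topology}
Let $F,F_n\in\Shb$. Then $d(F,F_n)\to0$ if and only if there are quasiconformal homeomorphisms $f_n:F\to F_n$ with $K(f_n)\to1$ and $H(f_n)\to0$.
\end{theorem}
\begin{proof}
Write $F=(X,\rho)$ with $X=X_x$, and $F_n=(X_n,\rho_n)$. If $c_n$ are constant speed paths from $x$ with $\ell(c_n)\to0$, then $P_{c_n}\to\id$ and $h_{c_n(1)}\to h_x$ smoothly, so $K(P_{c_n})\to1$. Applying this to optimal maps proves the forward implication.

Conversely, $f_n$ marks $X_n$ as a point of $\T$ within $\frac12\log K(f_n)$ of $x$. Transport along the geodesic to this point gives an admissible map $p_n:X\to X_n$, homotopic to $f_n$, with $\tau(p_n)\to0$ and $K(p_n)\to1$. Put $w_n=p_n^{-1}f_n$, so that $K_n=K(w_n)\to1$. After precomposing $p_n$ with a conformal automorphism, we may assume that $w_n$ fixes three given points if $\gamma=0$, and one given point if $\gamma=1$. By the compactness theorem for quasiconformal maps \cite[Ch.~4]{Hubbard}, every subsequence of $w_n$ subconverges uniformly to a conformal automorphism. The limit is homotopic to the identity and fixes the given points. Hence $w_n\to\id$ uniformly.

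Embed $(X,h_x)$ isometrically in a Euclidean space. Almost everywhere,
\begin{equation}\label{qc}
2J_{w_n}\le|dw_n|^2\le(K_n+K_n^{-1})J_{w_n},
\end{equation}
and $\int J_{w_n}=1$. So $\int|dw_n|^2\to2=\int|d(\id)|^2$. Thus $w_n\to\id$ weakly in $W^{1,2}$ with convergence of norms, and therefore strongly. It follows that $|dw_n|\to\sqrt2$ in $L^2$, and by \eqref{qc} that $\sqrt{J_{w_n}}\to1$ in $L^2$. Now \eqref{strong} gives $U_{w_n}\rho\to\rho$, and so
\[
H(p_n)=\|U_{w_n}\rho-U_{f_n}\rho_n\|\le\|U_{w_n}\rho-\rho\|+H(f_n)\to0 .
\]
Hence $d(F,F_n)\le E(p_n)\to0$.
\end{proof}

\begin{corollary}\label{meshes}
Let $F_1,F_2\in\Sh$. For $i=1,2$, let $F_i^n$ be meshes with $L_n$-bi-Lipschitz homeomorphisms $F_i\to F_i^n$, where $L_n\to1$. Then $d(F_i,F_i^n)\to0$ and $d(F_1^n,F_2^n)\to d(F_1,F_2)$. If $p_i^n:F_i\to F_i^n$ and $f_n:F_1^n\to F_2^n$ are optimal, then a subsequence of $(p_2^n)^{-1}f_n\,p_1^n$ converges in $C^\infty$ to an optimal map $F_1\to F_2$.
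\end{corollary}
\begin{proof}
The given homeomorphisms have $K\le L_n^2$ and $H\le(L_n-1)\sqrt{A_i}$, so Theorem~\ref{topology} applies. By Lemma~\ref{groupoid} the compositions form a minimizing sequence, and Theorem~\ref{exist} gives the subsequence.
\end{proof}

No relation between the combinatorics of the two meshes is required.

\section{Geometric computations}\label{computations}

Let $d_{\mathcal M}$ be the Teichm\"uller distance on moduli space.

\begin{proposition}\label{constant}
For all shapes,
\[
d(F_1,F_2)^2\ge4\bigl(\sqrt{A_1}-\sqrt{A_2}\bigr)^2+d_{\mathcal M}(X_1,X_2)^2 .
\]
Equality holds if $F_2$ is a rescaling of $F_1$, and if both surfaces have constant curvature.
\end{proposition}
\begin{proof}
Every admissible map has $H(f)\ge\bigl|\|\rho_1\|-\|\rho_2\|\bigr|$ and $\tau(f)\ge d_{\mathcal M}(X_1,X_2)$. For a rescaling, the identity map gives equality. In constant curvature we may take $\rho_i=\sqrt{A_i}$. Let $f=bP_ca$, where $c$ is a geodesic realizing $d_{\mathcal M}$ and $a,b$ are isometries of the unit area metrics. Then $J_f=1$ by Lemma~\ref{transport}(a), and equality follows.
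\end{proof}

One further example separates $E$ from Luo's energy $H(f)+\frac12\log K(f)$. Let $\gamma\ge2$, and let $f_0:X_1\to X_2$ be a nonconformal Teichm\"uller map. Give the two surfaces the unit area flat cone metrics of its initial and terminal quadratic differentials. Then $H(f_0)=0$, so by Teichm\"uller's uniqueness theorem $f_0$ is the only minimizer of Luo's energy in its homotopy class. Its Beltrami coefficient is discontinuous at the cone points, so it is not a $C^1$ diffeomorphism. For the same two surfaces and the same class, the minimizers of $E$ are $C^\infty$ in conformal charts.

\section{Conclusions}

The symmetric distortion metric is the genus zero case of a metric defined on every compact surface, and in all cases the distance is realized by a smooth diffeomorphism. Theorem~\ref{nogo} shows that this could not have been achieved by minimizing a pointwise energy over all diffeomorphisms.

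Two matters remain open. First, we have not implemented the method. For $\gamma\ge2$ it requires a search over paths in a space of dimension $6\gamma-6$. Second, one could measure paths by their Weil--Petersson length, which is not complete. Lemma~\ref{compact} uses completeness, and we do not know whether the infimum is always attained for that choice when $\gamma\ge2$.

\end{document}
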